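# An explicit threshold for sustained propagation and for the loss of topological excitations in a bistable polariton superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak resonant support field can carry a polariton superfluid and its vortices over macroscopic distances when its intensity lies in the bistable range $I_-<I<I_+$. We derive an explicit threshold $I_*$ inside this range, with no expansion in the loss rate or in the amplitude of the excitations. Above $I_*$, every rigid edge of the superfluid advances, at no less than an explicit speed. Above the same threshold, no vortex pair or other localized excitation can travel rigidly, at any velocity, and a vortex stream must slip through the fluid at a minimal speed. For small losses $I_*/I_+$ tends to $81/1331\approx0.06$, so these conclusions hold on 94% of the bistable range. We show that this limit is optimal up to a constant factor.

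## 1. Introduction

Microcavity polaritons condense and flow without friction, which makes quantum hydrodynamics accessible to optical experiments [1–3]. Their short lifetime must be compensated by pumping. A resonant laser does this efficiently, but it also imprints its phase on the fluid and so opposes the formation of vortices.

With a blue-detuned laser, a dilute state and a dense superfluid state coexist between two intensities $I_-$ and $I_+$ [4]. Pigeon and Bramati [5] showed numerically that a uniform support field in this range sustains a superfluid created by a local pump, together with the vortex pairs shed by an obstacle. They also found that the vortex stream slows down as the support grows and disappears before $I_+$ is reached, and they left the mechanism open. The scheme has since been realized for vortices [6] and dark solitons [7]. Theoretical work has addressed vortex streets [8] and the flow near the obstacle [9,10].

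The thresholds inside the bistable range are mainly known through simulations and approximations. The Maxwell point, at which a front between the two states is at rest, has been estimated for polaritons [8] and for the equivalent Lugiato–Lefever equation [11,12]. Closest to the present work, Parra-Rivas *et al.* [13] found by numerical continuation that the branches of stationary one-dimensional dark solitons end below $I_+$. Continuation cannot exclude other branches, moving structures or two-dimensional ones. The rigorous nonexistence results of Mandel and Reichel [14] concern stationary states on a ring of fixed length.

In this article we obtain a criterion that holds inside the bistable range, in two dimensions, for travelling structures of any shape and amplitude. To our knowledge it is the first of this kind. We apply it to the edge of the superfluid, where it gives an upper bound on the Maxwell point and a lower bound on the front speed. We then apply it to vortex pairs and streams, whose cut-off turns out to follow from the bulk dynamics, whatever the obstacle.

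## 2. A guaranteed range for the superfluid propagation

We describe the lower polariton branch in the effective-mass approximation, as in Ref. [10]. The mass, the interaction constant and $\hbar$ are set to one. We work away from the local pump and the obstacle, in the frame moving at the fluid velocity $v_f$ fixed by the support. The field then obeys

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+(|\psi|^2-\delta-i\kappa)\psi+F. \tag{1}
$$

Here $2\kappa>0$ is the loss rate, $\delta$ is the detuning at the support wave vector, and $I=|F|^2$. A uniform state of density $n$ requires the intensity $I(n)$, whose turning points are $I_\pm$:

$$
I(n)=n\left[(n-\delta)^2+\kappa^2\right],\qquad
I_\pm=\tfrac{2}{27}\left[\delta^3+9\delta\kappa^2\pm(\delta^2-3\kappa^2)^{3/2}\right]. \tag{2}
$$

We assume $\delta\ge3\kappa$ and consider the superfluid branch with $h=n-\delta\ge0$, on which $I$ increases with $n$. We choose the phase of $F$ so that this state is $\psi=\sqrt n$, and write $c_s=\sqrt n$.

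The threshold is

$$
I_*=I(n_*),\qquad
n_*=\min_{0<\beta<\sqrt{11}}\frac{12\delta+6\kappa(\beta^{-1}-\beta)}{11-\beta^2}. \tag{3}
$$

We call the minimizer $\beta_*$. Since $\delta(1+\beta^2)\ge6\kappa\beta$, we have $n_*>\delta$, and the choice $\beta=1$ gives $n_*\le6\delta/5$. At $I=I_+$ the superfluid density is $\frac23(\delta+\sqrt{\delta^2-3\kappa^2})>6\delta/5$. Hence $I_-<I_*<I_+$. As $\kappa/\delta\to0$, $n_*\to12\delta/11$. Equations (2) and (3) give the following values.

| $\delta/\kappa$ | 10 | 20 | 40 | 100 | $\to\infty$ |
|---|---|---|---|---|---|
| $\beta_*$ | 0.73 | 0.55 | 0.43 | 0.31 | 0 |
| $I_-/I_+$ | 0.066 | 0.017 | 0.004 | 0.0007 | 0 |
| $I_*/I_+$ | 0.34 | 0.21 | 0.15 | 0.10 | $81/1331$ |

A *rigid structure* is a solution $\psi=\sqrt n+u(\mathbf r-\mathbf vt)$ with $u\not\equiv0$, where $\mathbf v$ is measured relative to the fluid. The coordinate $y$ is either periodic or ranges over the whole line. We require $u$ to belong to the Sobolev space $H^2$ on $x<0$, and to have uniformly bounded $H^2$ norms on the strips $X<x<X+1$. The superfluid thus lies at $x\to-\infty$, while the other side may be superfluid, dilute or patterned.

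Our first result is the following.

> *If $I>I_*$, every rigid structure with $\mathbf v=(v_x,0)$ has $v_x>0$: the superfluid gains ground. More precisely,*
> $$
> v_x\ge v_\beta=\frac{\beta\mu_\beta}{2}-\frac{2\kappa}{\mu_\beta},\qquad
> \mu_\beta=\left[\frac{8(h+\beta\kappa)}{1+\beta^2}-\frac{2n}{3}\right]^{1/2}, \tag{4}
> $$
> *for every $\beta>0$ for which the bracket is positive, and $v_{\beta_*}>0$.*

For $\kappa\to0$, optimizing over $\beta$ gives $v_x\ge\sqrt{2h}-\sqrt{n/6}$.

We deduce (4) from a more general criterion, which will also serve for vortex streams. Choose an angle $0\le\phi\le\pi/4$ and set

$$
\lambda=\cos2\phi,\quad
\mathbf e=(\cos2\phi,-\sin2\phi),\quad
\mathbf e^\perp=(\sin2\phi,\cos2\phi),\quad
\mathbf a=(\sin\phi,\cos\phi).
$$

Choose $\mu>0$ and a real $\beta$ such that

$$
\mathbf v\cdot\mathbf e=\frac{\beta\mu}{2}-\frac{2\kappa}{\mu}, \tag{5}
$$

and put $w=(\mathbf v\cdot\mathbf e^\perp)\cos\phi-\frac12\beta\mu\sin\phi$.

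> *There is no rigid structure of velocity $\mathbf v$ if*
> $$
> \sigma\equiv(1+\lambda)h+\beta\kappa-\frac{n(1+\beta^2)}{4+2\lambda}-\frac{\mu^2}{4}-\frac{\beta\mu v_x}{2}-w^2>0. \tag{6}
> $$

The proof uses identities of Pohozaev type [15] with an exponential weight, a device familiar from reaction–diffusion fronts [16]. Without the weight, the momentum balance only says that a damped travelling pulse has zero momentum, as in Ref. [17]. The weight allows us to combine three balance laws so that all derivatives form a perfect square.

**Balance laws.** Let $\rho=|u|$, $N=|\psi|^2-n$ and $\mathbf j=\mathrm{Im}(\bar u\nabla u)$. The profile satisfies

$$
\tfrac12\nabla^2u-i\mathbf v\cdot\nabla u+i\kappa u=hu+N\psi=\frac{\partial U}{\partial\bar u},
\qquad U=h\rho^2+\tfrac12N^2. \tag{7}
$$

Write $\bar u(hu+N\psi)=R+iT$ and $\partial_e=\mathbf e\cdot\nabla$. The real and imaginary parts of (7) multiplied by $\bar u$ are

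$$
\tfrac14\nabla^2\rho^2=\tfrac12|\nabla u|^2+R-\mathbf v\cdot\mathbf j,\qquad
\tfrac12\nabla\cdot(\mathbf j-\mathbf v\rho^2)=T-\kappa\rho^2. \tag{8}
$$

The real part of (7) multiplied by $2\partial_e\bar u$ is

$$
\nabla\cdot\mathrm{Re}(\partial_e\bar u\,\nabla u)
-\partial_e\left(\tfrac12|\nabla u|^2+U-\mathbf v\cdot\mathbf j\right)
+(2\kappa-\mathbf v\cdot\nabla)(\mathbf e\cdot\mathbf j)=0. \tag{9}
$$

Define $\langle f\rangle=\int e^{-\mu x}f\,dx\,dy$, so that $\langle\partial_xf\rangle=\mu\langle f\rangle$ and $\langle\partial_yf\rangle=0$. We prove convergence of these integrals below. Equations (8) and (9) give

$$
\begin{aligned}
&\left\langle\tfrac12|\nabla u|^2+R-\mathbf v\cdot\mathbf j-\tfrac14\mu^2\rho^2\right\rangle=0,\\
&\left\langle T-\kappa\rho^2-\tfrac12\mu(j_x-v_x\rho^2)\right\rangle=0,\\
&\left\langle\lambda\left(\tfrac12|\nabla u|^2+U-\mathbf v\cdot\mathbf j\right)-\mathrm{Re}(\partial_e\bar u\,\partial_xu)+(v_x-2\kappa/\mu)\,\mathbf e\cdot\mathbf j\right\rangle=0.
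\end{aligned}
$$

We add these with coefficients $1$, $-\beta$ and $1$. The terms quadratic in the gradient sum to $|\mathbf a\cdot\nabla u|^2$. The current appears as $-\mathbf W\cdot\mathbf j$ where, by (5),

$$
\mathbf W=\left[(1+\lambda)\mathbf v-(\mathbf v\cdot\mathbf e+v_x)\,\mathbf e\right]+\tfrac12\beta\mu(\mathbf e-\hat{\mathbf x}).
$$

The bracket is linear in $\mathbf v$. It vanishes for $\mathbf v=\mathbf e$ and equals $2\mathbf a\cos\phi$ for $\mathbf v=\mathbf e^\perp$. Also $\mathbf e-\hat{\mathbf x}=-2\mathbf a\sin\phi$. Therefore $\mathbf W=2w\mathbf a$, and completing the square gives the exact identity

$$
\Big\langle|\mathbf a\cdot\nabla u-iwu|^2+\lambda U+R-\beta T
+\Big(\beta\kappa-\frac{\mu^2}{4}-\frac{\beta\mu v_x}{2}-w^2\Big)\rho^2\Big\rangle=0. \tag{10}
$$

**The nonlinear terms.** Write $u=\rho e^{i\alpha}$ and $s=\rho+2\sqrt n\cos\alpha$, so that $N=\rho s$. Then

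$$
U=\rho^2\left(h+\tfrac12s^2\right),\quad
R=\rho^2\left(h+s^2-s\sqrt n\cos\alpha\right),\quad
T=-\rho^2s\sqrt n\sin\alpha. \tag{11}
$$

Using $|\cos\alpha-\beta\sin\alpha|\le\sqrt{1+\beta^2}$ and minimizing over all real $s$, we find

$$
\lambda U+R-\beta T\ge\left[(1+\lambda)h-\frac{n(1+\beta^2)}{4+2\lambda}\right]\rho^2. \tag{12}
$$

This holds at every point, including vortex cores. Equation (10) now gives $\sigma\langle\rho^2\rangle\le0$, so $u\equiv0$ when $\sigma>0$.

**Convergence of the integrals.** Convergence at $x\to+\infty$ follows from the bound on the strips. On the other side, we show that $\sigma>0$ itself forces $e^{-\mu x/2}u\in H^2$. Write (7) as $\mathcal Lu=qu$, with

$$
\mathcal Lu=\tfrac12\nabla^2u-i\mathbf v\cdot\nabla u+(i\kappa-h)u-n(u+\bar u),\qquad q=\sqrt n\,\bar u+N.
$$

Regard $\mathcal L$ as acting on the pair $(u,\bar u)$. On modes $e^{\nu x+iky}$ with real $k$, it is a $2\times2$ matrix with determinant

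$$
D(\nu,k)=\left[h+n+\tfrac12(k^2-\nu^2)\right]^2-n^2+(\kappa-v_x\nu-iv_yk)^2.
$$

This determinant has no zero in the strip $0\le\mathrm{Re}\,\nu\le\mu/2$, as the following three steps show.

1. On $\mathrm{Re}\,\nu=0$, the first two terms have a real, nonnegative sum. The last term is the square of a number with real part $\kappa>0$, so it cannot cancel them.

2. A zero on $\mathrm{Re}\,\nu=\mu/2$ would give a solution $u=e^{\mu x/2}P$ of $\mathcal Lu=0$, with $P$ a nonzero trigonometric polynomial. This solution satisfies (10), with $U,R,T$ replaced by their quadratic parts and $\langle f\rangle$ read as the spatial mean of $e^{-\mu x}f$. The quadratic parts are given by (11) with $s=2\sqrt n\cos\alpha$, so (12) still holds. Hence $P=0$, a contradiction.

3. Now increase $h$ with all other quantities in $D$ and $\sigma$ fixed. Since $\sigma$ only increases, no root $\nu$ crosses either line. For large $h$ the four roots behave as $\pm\sqrt{2h}$ and lie outside the strip. They therefore lay outside it from the start.

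The inverse matrix is thus analytic in the strip and bounded there by $C/(1+|\nu|^2+k^2)$. By Plancherel's theorem, $\mathcal L^{-1}$ is bounded from $L^2$ to $H^2$. By a shift of contour, it is also bounded from $L^2\cap e^{\mu x/2}L^2$ to $H^2\cap e^{\mu x/2}H^2$.

Let $\chi(x)$ be a smooth cut-off equal to one for $x<-X-1$ and zero for $x>-X$. Then

$$
(\mathcal L-q\,\mathbf 1_{x<-X})(\chi u)=[\mathcal L,\chi]u.
$$

The right side has bounded support in $x$, so it belongs to $L^2\cap e^{\mu x/2}L^2$. By Sobolev embedding, $q\to0$ uniformly as $x\to-\infty$. For large $X$, the operator on the left is therefore inverted by the same Neumann series in both pairs of spaces. Uniqueness in $H^2$ gives $e^{-\mu x/2}\chi u\in H^2$. This justifies the integrations by parts and proves criterion (6).

**The front speed.** To obtain (4), take $\phi=0$ and $v_y=0$. Then (5) and (6) give

$$
\sigma=2(h+\beta\kappa)-(1+\beta^2)\left(\frac n6+\frac{\mu^2}{4}\right),
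$$

which is positive for $\mu<\mu_\beta$. As $\mu$ runs over $(0,\mu_\beta)$, the velocity (5) runs over $(-\infty,v_\beta)$, so all these velocities are excluded. Finally, $v_\beta>0$ is equivalent to $\mu_\beta^2>4\kappa/\beta$, that is, to

$$
(11-\beta^2)n>12\delta+6\kappa(\beta^{-1}-\beta).
$$

For $\beta=\beta_*$ this is the condition $n>n_*$.

The same calculation accounts for the undamped density plateau seen in Ref. [5].

> *Let $I>I_*$ and $v_f\ge0$. There is an $\varepsilon_0>0$, independent of the local pump, with the following property. If a bounded one-dimensional flow, steady in the laboratory, has $|u|+|u'|<\varepsilon_0$ at one point downstream of the pump and of any obstacle, then it converges exponentially to the superfluid state.*

Here $x$ points downstream and $v_x=-v_f$. We take $\phi=0$, $\beta=\beta_*$ and $\mu$ from (5), so that $\sigma>0$. Define

$$
\Phi=\tfrac12|u'|^2-U+\tfrac14\mu(\rho^2)'+\tfrac14\mu^2\rho^2-\tfrac12\beta\mu(j_x-v_x\rho^2).
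$$

Equations (8), (9) and (12) give $\Phi'-\mu\Phi\ge\mu\sigma\rho^2$. A flow bounded downstream therefore has $\Phi\le0$.

In the phase space $(u,u')$, the origin is hyperbolic and its unstable exponents have real parts above $\mu/2$, by the result on $D$. Integrating the inequality from $-\infty$ shows that $\Phi>0$ on its unstable manifold, except at the origin.

Suppose now that bounded flows starting arbitrarily close to the origin could leave a fixed small ball. Their first exit points would accumulate at a point whose backward orbit stays in the ball, hence on the unstable manifold. This contradicts $\Phi\le0$. Bounded flows starting close enough thus remain in the ball and lie on the stable manifold, which proves the statement.

## 3. Support intensity and the survival of vortex pairs and streams

A conservative superfluid carries a whole family of travelling vortex pairs and rarefaction pulses [18]. Above the threshold, the supported superfluid has no counterpart to this family.

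> *If $I>I_*$, equation (1) has no solution $\sqrt n+u(\mathbf r-\mathbf vt)$ with $0\ne u\in H^1(\mathbb R^2)$, for any velocity $\mathbf v$.*

Indeed, $u\in H^1$ implies that the right side of (7) is in $L^2$, so $u\in H^2$. Rotating the axes so that $\mathbf v=(-|\mathbf v|,0)$ then contradicts (4). Nothing is assumed about the number, charges or separation of the vortices, and the motion may be subsonic or supersonic. The same argument excludes straight dark stripes, such as an infinitely long version of the parallel soliton pair of Ref. [7].

A vortex stream needs a separate treatment, because it moves along a direction in which it does not decay. We now take the flow along $y$ and consider a rigid structure with any period in $y$. Its velocity is $\mathbf v=(0,v)$, where $v=v_p-v_f$ is the difference between the vortex speed and the fluid speed. By reflection we may assume $v\ge0$.

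> *If $I>I_*$, every rigid stream satisfies*
> $$
> (v_p-v_f)^2\ge\frac{11-\beta_*^2}{6}\,(n-n_*) \tag{13}
> $$
> *and, for every $0<\lambda<1$,*
> $$
> (1+\lambda)h\le\frac{n}{4+2\lambda}+\frac{\lambda^2(1+\lambda)}{2}v^2+\frac{\kappa^2}{(1-\lambda^2)v^2}. \tag{14}
> $$

Both inequalities express $\sigma\le0$. For (13) we take $\phi=0$, $\beta=\beta_*$ and $\mu^2=4\kappa/\beta_*$, so that $w=v$. For (14) we take $\beta=0$ and $\mu=2\kappa/(v\sin2\phi)$, so that $w=v\lambda\cos\phi$.

Inequality (13) shows that a stream surviving above $I_*$ cannot follow the fluid, and that its minimal slip grows with the support. Together, the two inequalities cut off streams of limited slip well inside the bistable range.

In Ref. [5] the flow is subsonic and the vortices lose about half their speed, so $v\le c_s/2$ is the range of interest. Take for example $\delta=20\kappa$ and $n\ge24.25\kappa$. Inequality (13) requires $v^2>1.9\kappa$. With $\lambda=0.6$, inequality (14) fails at both $v^2=1.9\kappa$ and $v^2=n/4$. Its right side is convex in $v^2$, so it also fails in between. At this detuning, *no rigid stream with $|v_p-v_f|\le c_s/2$ exists for $I\ge0.39\,I_+$*.

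For small losses we can exclude every subsonic slip. Fix $I/I_+\ge0.6$ and let $\kappa/\delta\to0$. Inequality (13) keeps $v/c_s$ away from zero, so the last term of (14) is negligible. For $\lambda=1/4$ and $v\le c_s$, (14) then requires

$$
\frac hn\le\frac8{45}+\frac1{32}+o(1).
$$

This means $I/I_+\le0.597+o(1)$, a contradiction. Neither cut-off depends on the obstacle or on the rate at which it emits vortices.

It remains to ask how far the threshold could be lowered. It is not exact: for $\delta=4\kappa$ we have $I_*\approx7.7\kappa^3$ and $I_+\approx10.9\kappa^3$, while the Maxwell point computed in Ref. [13] is $4.73\kappa^3$. One might therefore hope for a threshold of the order of $I_-\simeq\kappa^2\delta$ at small loss. The next result shows that the order $\delta^3$ of $I_*$ is the correct one.

> *There is a constant $c>0$ such that, whenever $0<\kappa\le h\le cn$, equation (7) with $\mathbf v=0$ has a nonzero solution $u(x)$ decaying exponentially at both ends.*

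The solution is a stripe formed by two opposite phase kinks, analogous to the critical nucleus of the biased sine-Gordon equation [19]. To construct it, rescale so that $n=1$, and write $h=\epsilon^2$ and $\kappa=\eta\epsilon^2$ with $0<\eta\le1$. With $\psi=Ae^{i\theta}$ and $A^2\theta'=\epsilon p$, equation (7) becomes

$$
\begin{aligned}
\theta'&=\epsilon p/A^2,\qquad p'=2\epsilon A\,[\sin\theta-\eta(A-\cos\theta)],\\
A''&=2A(A^2-1)+\epsilon^2\left[p^2/A^3+2(A-\cos\theta+\eta\sin\theta)\right].
\end{aligned}
$$

At $\epsilon=0$ the surface $A=1$, $A'=0$ is normally hyperbolic, with transverse exponents $\pm2$. By Fenichel's theorem [20], a compact part of such a surface persists for small $\epsilon$ as a locally invariant graph. The graph has any prescribed finite smoothness in the variables and parameters, and it contains all nearby equilibria.

We apply this over $-1\le\theta\le2\pi+1$, $|p|\le6$ and $0\le\eta\le1$. The equation for $A$ is perturbed only at order $\epsilon^2$, so $A-1$ and $A'$ are $O(\epsilon^2)$ in $C^1$ on the graph. Symmetric cut-offs in the construction make the graph invariant under the reversal $(p,A')\to(-p,-A')$. In particular, $A'=0$ wherever $p=0$.

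In the slow variable $\epsilon x$, the flow on the graph is $C^1$-close to

$$
\dot\theta=p,\qquad\dot p=2[\sin\theta-\eta(1-\cos\theta)].
$$

It has saddles at exactly $\theta=0$ and $2\pi$. Between them lies a single equilibrium, with eigenvalues near $\pm i\sqrt2$.

Follow the orbit leaving $\theta=0$ with $p>0$. While $p>0$ and $\theta\le2\pi$, we have $d(p^2)/d\theta\le5$, so $p<6$ and the orbit stays on the graph. It cannot converge to the intermediate equilibrium with $p$ of fixed sign. Hence either $p$ vanishes at a finite $x$, or $\theta$ reaches $2\pi$, possibly as $x\to\infty$.

The second case is impossible. By (9), $M=\frac12|u'|^2-U$ obeys $M'=-2\kappa j_x$, with $j_x=A^2\theta'-(\mathrm{Im}\,\psi)'$. On reaching $\theta=2\pi$ we would have

$$
M=-2\kappa\int_0^{2\pi}A^2\,d\theta<0.
$$

But there $|u|=|A-1|\le C\epsilon^2|p|$, so $U\le C'\epsilon^4p^2$, while $\frac12|u'|^2\ge\epsilon^2p^2/(2A^2)$. For small $\epsilon$, uniformly in $\eta$, this gives $M\ge0$.

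Thus $p$ vanishes at a finite point, where $\psi'=0$. By uniqueness the solution is even about that point, and it is the required stripe.

Taking $h=cn$, we obtain stripes at rest with $I\ge c^2\delta^3$ for all small $\kappa/\delta$. Let $I_c$ be the lowest intensity above which every rigid structure with $v_y=0$ has $v_x>0$. We have shown that

$$
0<\liminf_{\kappa/\delta\to0}\frac{I_c}{I_+}\le\limsup_{\kappa/\delta\to0}\frac{I_c}{I_+}\le\frac{81}{1331}. \tag{15}
$$

In conclusion, one explicit intensity governs two uses of the support field. Above $I_*$, a rigid edge of the superfluid can neither stall nor retreat. In a good cavity this guarantee costs about one sixteenth of the intensity needed to switch the fluid without a local pump. Rigid transport of isolated vortex pairs, in contrast, requires $I\le I_*$, and streams survive beyond it only by slipping through the fluid.

These results concern rigid and steady solutions of the single-branch model with a uniform support. We have not proved that an arbitrary initial state settles into a rigid front, and breathing or irregular wakes are not covered. For this reason, and because of beam inhomogeneity and disorder, we make no quantitative comparison with Ref. [6], where a time-averaged wake is reported close to the top of the measured hysteresis loop. Extending identity (10) to such flows and finding the exact limit in (15) remain open problems.

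## References

[1] J. Kasprzak *et al.*, Nature **443**, 409 (2006).

[2] A. Amo *et al.*, Nature Phys. **5**, 805 (2009).

[3] I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).

[4] A. Baas, J.-Ph. Karr, H. Eleuch and E. Giacobino, Phys. Rev. A **69**, 023809 (2004).

[5] S. Pigeon and A. Bramati, *Sustained propagation and control of topological excitations in polariton superfluid*, arXiv:1612.07028.

[6] G. Lerario *et al.*, *Vortex stream generation and enhanced propagation in a polariton superfluid*, arXiv:2001.04434.

[7] G. Lerario *et al.*, *Parallel dark soliton pair in a bistable 2D exciton-polariton superfluid*, arXiv:2003.11408.

[8] S. V. Koniakhin *et al.*, *Stationary quantum vortex street in a driven-dissipative quantum fluid of light*, arXiv:1905.04063.

[9] S. Pigeon and A. Aftalion, *Critical velocity in resonantly driven polariton superfluids*, arXiv:2006.06363.

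[10] V. Hakim, S. Pigeon and A. Aftalion, *Metamorphoses of the flow past an obstacle of a resonantly-driven bistable polariton fluid*, arXiv:2203.11351.

[11] L. A. Lugiato and R. Lefever, Phys. Rev. Lett. **58**, 2209 (1987).

[12] H. Wang *et al.*, *Self-regulating soliton domain walls in microresonators*, arXiv:2103.10422.

[13] P. Parra-Rivas, E. Knobloch, D. Gomila and L. Gelens, *Dark solitons in the Lugiato-Lefever equation with normal dispersion*, arXiv:1603.03985.

[14] R. Mandel and W. Reichel, *A priori bounds and global bifurcation results for frequency combs modeled by the Lugiato-Lefever equation*, arXiv:1603.02206.

[15] S. I. Pohozaev, Soviet Math. Dokl. **6**, 1408 (1965).

[16] T. Gallay and E. Risler, Differential Integral Equations **20**, 901 (2007).

[17] E. V. Zemlyanaya and I. V. Barashenkov, *Traveling solitons in the damped driven nonlinear Schrödinger equation*, arXiv:nlin/0309031.

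[18] C. A. Jones and P. H. Roberts, J. Phys. A **15**, 2599 (1982).

[19] M. Büttiker and R. Landauer, Phys. Rev. A **23**, 1397 (1981).

[20] N. Fenichel, J. Differential Equations **31**, 53 (1979).
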